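\documentclass[12pt,draftcls,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\set}[1]{\mathscr{#1}}
\newcommand{\dist}{\operatorname{dist}}

\title{Side-Information at Many Decoders:\\ A Counterexample, a Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Timo, Chan and Grant stated an inner bound for $t$-stage successive refinement with side-information. We show that their theorem is false for every $t\geq 5$: in a five-decoder example it promises two bits per symbol where three are needed. We correct the bound by enlarging one conditioning set, and we give a short proof of the corrected bound that uses only a property of exponential random variables, the union bound and the weak law of large numbers. Both bounds depend on an ordering of the subsets of decoders. For each ordering, either the two bounds are identical or the original has a counterexample. Our proof therefore establishes the original bound for every ordering for which it is valid, and the entire original theorem for $t\leq 4$.
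\end{abstract}

\section{Introduction}\label{Sec:1}

Wyner and Ziv~\cite{WZ} determined the rate needed to describe an iid source, to within a given distortion, to a decoder that observes correlated side-information. This paper concerns two extensions in which $t$ decoders observe different side-information. In the first, all decoders receive one message, and the goal is to find the rate-distortion function $R(\mbf{d})$. In the second, the successive-refinement problem, decoder $l$ receives the first $l$ of $t$ messages, and the goal is to find the rate region $\set{R}(\mbf{d})$.

\subsection{Achievability Bounds for $t$ Decoders}

Heegard and Berger~\cite{HB} found $R(\mbf{d})$ for degraded side-information. Steinberg and Merhav~\cite{SM} and Tian and Diggavi~\cite{TD} did the same for $\set{R}(\mbf{d})$, with two stages and $t$ stages respectively. For arbitrary side-information, Heegard and Berger proposed an upper bound for $R(\mbf{d})$ with one auxiliary random variable for each non-empty subset of decoders. Timo, Chan and Grant~\cite{TCG} refuted it. Their main theorem~\cite[Thm.~1]{TCG} is an inner bound for $\set{R}(\mbf{d})$, from which they deduced a new upper bound for $R(\mbf{d})$~\cite[Thm.~2]{TCG}.

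Unal and Wagner~\cite[Sec.~V-A]{UW} later pointed out that the proof in~\cite{TCG} also contains an error, and they proved an upper bound for $R(\mbf{d})$ by binning and simultaneous decoding. We know of no earlier counterexample to the statements in~\cite{TCG}.

The main theorem of~\cite{TCG} cannot be proved as stated, because it is false (Example~\ref{Exa:1}). We prove a corrected version for all $t$ (Theorem~\ref{Thm:Main}). We then show that the correction changes the formula only for those orderings of the subsets for which the original bound fails (Theorem~\ref{Thm:Lists}). For $t\leq4$ it changes nothing.

\subsection{The Method of Proof}

The argument in~\cite{TCG} uses layered codebooks, auxiliary rates that must be eliminated, a chain of typicality parameters, and covering, packing and Markov lemmas. Our proof needs none of these. The encoder draws each auxiliary sequence from exactly the desired conditional distribution and sends a few bits of a random label. Each decoder forms a set of candidates by a threshold test and uses the label to choose among them.

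The sampling rule is the finite-alphabet case of the Poisson functional representation of Li and El~Gamal~\cite{LE}. Li and Anantharam~\cite{LA} applied it to the Wyner-Ziv problem through their Poisson matching lemma, and Liu and Li~\cite{LL} extended that approach to general acyclic networks through a further refinement lemma. These are the closest arguments to ours. They bound the rank of the encoder's sequence at the decoder, conditioned on the encoder's choice. The threshold test makes that step unnecessary: we need only the unconditional mean size of the candidate set, which follows from $1-e^{-x}\leq x$. The labels are Cover's random bins~\cite{Cover}, nested as in~\cite{TCG}. Our counterexample borrows the device, used in~\cite{TCG} against Heegard and Berger's bound, of auxiliary variables that are individually independent of the source.

\subsection{Outline $\&$ Notation}

Section~\ref{Sec:2} states the bound of~\cite{TCG} and gives the counterexample. Sections~\ref{Sec:3} and~\ref{Sec:4} contain our results for $\set{R}(\mbf{d})$ and $R(\mbf{d})$. The coding theorem is proved in the Appendix.

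We write $[t]=\{1,\ldots,t\}$ and $N=2^t-1$. Alphabets are finite, logarithms are to base $2$, and $\oplus$ is addition modulo $2$. Bold versions of random variables denote sequences of length $n$. A pmf evaluated at sequences means its $n$-fold product.

\section{Definitions $\&$ Counterexample}\label{Sec:2}

\subsection{Codes and Admissible Rates}

Let $(\mbf{X},\mbf{Y}_1,\ldots,\mbf{Y}_t)$ be iid with pmf $q$. An encoder maps $\mbf{X}$ to indices $M_l\in\set{M}_l$, $l\in[t]$, and decoder $l$ maps $(M_1,\ldots,M_l,\mbf{Y}_l)$ to a replica $\hat{\mbf{X}}_l$. Each decoder has its own distortion measure $\delta_l:\set{X}\times\hat{\set{X}}_l\to\mathbb{R}_+$, with $\min_{\hat{x}}\delta_l(x,\hat{x})=0$ for all $x$.

\begin{definition}
A tuple $\mbf{r}\in\mathbb{R}_+^t$ is \emph{$\mbf{d}$-admissible} if, for every $\epsilon>0$, there is a code of some length $n$ with
\begin{equation*}
\frac1n\log|\set{M}_l|\leq r_l+\epsilon
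\quad\text{and}\quad
\mathbb{E}\Big[\frac1n\sum_{i=1}^n\delta_l(X_i,\hat{X}_{l,i})\Big]\leq d_l+\epsilon,\qquad l\in[t].
\end{equation*}
The set of such tuples is $\set{R}(\mbf{d})$, and $R(\mbf{d})\triangleq\min\{r:(r,0,\ldots,0)\in\set{R}(\mbf{d})\}$.
\end{definition}

The region $\set{R}(\mbf{d})$ is closed by definition, and it is convex because codes can be concatenated.

\subsection{The Timo-Chan-Grant Bound}

A \emph{list} $v=S_1,\ldots,S_N$ is an ordering of the non-empty subsets of $[t]$ by non-increasing cardinality. Attach an auxiliary random variable $U_j=U_{S_j}$ to each $S_j$. Let $\set{P}_v(\mbf{d})$ be the set of joint pmfs $p$ of $(U_1,\ldots,U_N,X,Y_1,\ldots,Y_t)$ that extend $q$ and satisfy:
\begin{enumerate}
\item[\textbf{(P1)}] $(U_1,\ldots,U_N)$ and $(Y_1,\ldots,Y_t)$ are conditionally independent given $X$;
\item[\textbf{(P2)}] for each $l$, some function $\hat{X}_l$ of $Y_l$ and $\{U_j:l\in S_j\}$ has $\mathbb{E}_p\,\delta_l(X,\hat{X}_l)\leq d_l$.
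\end{enumerate}
Following~\cite[Sec.~III-A]{TCG}, put
\begin{align*}
\set{A}^\supset_j&\triangleq\{U_i: S_i\supsetneq S_j\},\\
\set{A}^\dag_j&\triangleq\{U_i: i<j,\ S_i\nsupseteq S_j,\text{ and some $S_k$ with $k>j$ meets both $S_i$ and $S_j$}\},\\
\set{A}^\ddag_{j,l}&\triangleq\{U_i\in\set{A}^\dag_j: l\in S_i\},
\end{align*}
and, when $S_j\cap[l]\neq\emptyset$,
\begin{equation}\label{Eqn:Phi}
\Phi_p(S_j,l)\triangleq I\big(X,\set{A}^\dag_j;U_j\big|\set{A}^\supset_j\big)-\min_{l'\in S_j\cap[l]}I\big(U_j;\set{A}^\ddag_{j,l'},Y_{l'}\big|\set{A}^\supset_j\big).
\end{equation}
Let $\set{R}_{p,v}(\mbf{d})$ consist of all $\mbf{r}\in\mathbb{R}_+^t$ with
\begin{equation}\label{Eqn:Region}
\sum_{i=1}^l r_i\geq\sum_{j:\,S_j\cap[l]\neq\emptyset}\Phi_p(S_j,l),\qquad l\in[t].
\end{equation}
Theorem~1 of~\cite{TCG} asserts that $\set{R}(\mbf{d})$ contains the closed convex hull of the union of these regions. Equivalently, it asserts that for every list $v$,
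\begin{equation}\label{Eqn:Claim}
\set{R}_{p,v}(\mbf{d})\subseteq\set{R}(\mbf{d})\qquad\text{for all } p\in\set{P}_v(\mbf{d}).
\end{equation}
Theorem~2 of~\cite{TCG} asserts that $R(\mbf{d})\leq\sum_j\Phi_p(S_j,t)$ for all such $v$ and $p$.

\subsection{A Counterexample with Five Decoders}

We use the following elementary converse.

\begin{lemma}\label{Lem:Converse}
Suppose that the side-information is constant, $X$ is uniform on $\{0,1\}^k$, and each bit of $X$ is requested by some decoder under Hamming distortion. Then $R(\mbf{0})\geq k$.
\end{lemma}

\begin{IEEEproof}
Every replica is a function of $M=(M_1,\ldots,M_t)$. If all distortions are at most $\epsilon\leq1/2$, then Fano's inequality and the concavity of the binary entropy function $h$ give $H(\mbf{X}|M)\leq nk\,h(\epsilon)$. Hence $\sum_l\log|\set{M}_l|\geq I(\mbf{X};M)\geq nk(1-h(\epsilon))$. Let $\epsilon\to0$.
\end{IEEEproof}

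\begin{example}\label{Exa:1}
Take $t=5$, constant side-information and $\mbf{d}=\mbf{0}$. Let $Z_0,\ldots,Z_3$ be independent fair bits, and let
\begin{equation*}
X=(Z_0\oplus Z_1,\ Z_1\oplus Z_2,\ Z_2\oplus Z_3).
\end{equation*}
Then $X$ is uniform on $\{0,1\}^3$ and independent of each single $Z_s$. Decoders $2$, $3$ and $4$ request the first, second and third bit of $X$ under Hamming distortion, and $\delta_1=\delta_5\equiv0$. By Lemma~\ref{Lem:Converse}, $R(\mbf{0})\geq3$.

Choose
\begin{equation*}
U_{\{1,2\}}=Z_0,\quad U_{\{2,3\}}=Z_1,\quad U_{\{3,4\}}=Z_2,\quad U_{\{4,5\}}=Z_3,
\end{equation*}
and make the other auxiliary variables constant. Property (P1) is trivial, and (P2) holds because each of decoders $2$, $3$ and $4$ can add its two bits. Take any list whose last four pairs are, in this order,
\begin{equation*}
\{1,2\},\ \{4,5\},\ \{2,3\},\ \{3,4\}.
\end{equation*}

We bound $\Phi_p$ by the first term of~\eqref{Eqn:Phi}. For $\{1,2\}$, all earlier variables are constant, so this term is $I(X;Z_0)=0$. The later sets that meet $\{4,5\}$ are $\{3,4\}$, $\{4\}$ and $\{5\}$. None of them meets $\{1,2\}$, so the term for $\{4,5\}$ does not involve $U_{\{1,2\}}$ and equals $I(X;Z_3)=0$. The terms for $\{2,3\}$ and $\{3,4\}$ are at most one bit each, and all others vanish. Thus $(2,0,0,0,0)\in\set{R}_{p,v}(\mbf{0})$ and $\sum_j\Phi_p(S_j,5)\leq2<R(\mbf{0})$. Theorems~1 and~2 of~\cite{TCG} both fail. \hfill$\square$
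\end{example}

The formula lets $U_{\{4,5\}}$ be chosen without reference to $U_{\{1,2\}}$. Given $X$, however, the two are tied together through the later pairs $\{2,3\}$ and $\{3,4\}$. The correction must account for chains of this kind.

\section{Main Results for $\set{R}(\mbf{d})$}\label{Sec:3}

\subsection{A Corrected Inner Bound}

Fix a list $v$. Let $G_j$ be the graph on $[t]$ whose edges are the pairs listed after $S_j$. For $i<j$, let $\dist(i,j)$ be the length of a shortest path in $G_j$ from a vertex of $S_i$ to a vertex of $S_j$. It is $0$ if the sets meet and $\infty$ if there is no such path. Define
\begin{align*}
\set{B}_j&\triangleq\{U_i:i<j,\ \dist(i,j)\leq1\},\\
\set{C}_j&\triangleq\{U_i:i<j,\ \dist(i,j)<\infty\},\\
\set{D}_{j,l}&\triangleq\{U_i:i<j,\ l\in S_i\},\qquad l\in S_j,
\end{align*}
so that $\set{D}_{j,l}\subseteq\set{B}_j\subseteq\set{C}_j$. The functional~\eqref{Eqn:Phi} has a simple form in this notation.

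\begin{lemma}\label{Lem:Phi}
$\displaystyle\Phi_p(S_j,l)=\max_{l'\in S_j\cap[l]}\big[H(U_j|Y_{l'},\set{D}_{j,l'})-H(U_j|X,\set{B}_j)\big]$.
\end{lemma}

\begin{IEEEproof}
Proper supersets of $S_j$ precede it. Let $i<j$ and $S_i\nsupseteq S_j$. If $S_i$ meets $S_j$, then $|S_j|\geq2$, so a later singleton meets both sets and $U_i\in\set{A}^\dag_j$. If $S_i$ and $S_j$ are disjoint, then a later set meets both exactly when a later pair does, that is, when $\dist(i,j)=1$. Hence $\set{A}^\supset_j\cup\set{A}^\dag_j=\set{B}_j$ and $\set{A}^\supset_j\cup\set{A}^\ddag_{j,l'}=\set{D}_{j,l'}$. Now expand both terms of~\eqref{Eqn:Phi} into entropies and cancel $H(U_j|\set{A}^\supset_j)$.
\end{IEEEproof}

The correction is to replace $\set{B}_j$ by $\set{C}_j$. For $l\in S_j$, let
\begin{equation}\label{Eqn:Rho}
\rho_{j,l}\triangleq H(U_j|Y_l,\set{D}_{j,l})-H(U_j|X,\set{C}_j).
\end{equation}
By (P1), $\rho_{j,l}=I(U_j;X,\set{C}_j|Y_l,\set{D}_{j,l})\geq0$. Let $\set{R}^*_{p,v}(\mbf{d})$ consist of all $\mbf{r}\in\mathbb{R}_+^t$ with
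\begin{equation}\label{Eqn:Region-Star}
\sum_{i=1}^l r_i\geq\sum_{j:\,S_j\cap[l]\neq\emptyset}\ \max_{l'\in S_j\cap[l]}\rho_{j,l'},\qquad l\in[t].
\end{equation}

\begin{theorem}\label{Thm:Main}
For every $t$ and $\mbf{d}\in\mathbb{R}_+^t$, the region $\set{R}(\mbf{d})$ contains the closed convex hull of
\begin{equation*}
\bigcup_v\ \bigcup_{p\in\set{P}_v(\mbf{d})}\set{R}^*_{p,v}(\mbf{d}).
\end{equation*}
\end{theorem}

The proof is in the Appendix.

\subsection{The Lists for which the Original Bound Holds}

Call a list \emph{closed} if $\set{B}_j=\set{C}_j$ for all $j$; that is, if $\dist(i,j)\in\{0,1,\infty\}$ whenever $i<j$.

\begin{theorem}\label{Thm:Lists}
The inclusion~\eqref{Eqn:Claim} holds for all sources, distortion measures and $\mbf{d}$ if and only if $v$ is closed. Moreover:
\begin{enumerate}
\item[(i)] if $t\leq4$, then every list is closed;
\item[(ii)] for every $t$, each list with the pairs in lexicographic order is closed;
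\item[(iii)] if $t\geq5$, then some list is not closed.
\end{enumerate}
In particular, \cite[Thm.~1]{TCG} is true if and only if $t\leq4$.
\end{theorem}

\begin{IEEEproof}
If $v$ is closed, then $\set{R}_{p,v}(\mbf{d})=\set{R}^*_{p,v}(\mbf{d})$ by Lemma~\ref{Lem:Phi}, and Theorem~\ref{Thm:Main} gives~\eqref{Eqn:Claim}.

Suppose that $v$ is not closed. Choose $i<j$ with $2\leq m\triangleq\dist(i,j)<\infty$, and a shortest path $a_0,\ldots,a_m$ in $G_j$ from $S_i$ to $S_j$. We repeat Example~\ref{Exa:1} along this path. Let $Z_0,\ldots,Z_{m+1}$ be independent fair bits, and set
\begin{equation*}
U_i=Z_0,\qquad U_{\{a_{s-1},a_s\}}=Z_s\quad(s\in[m]),\qquad U_j=Z_{m+1}.
\end{equation*}
Make the other auxiliary variables and the side-information constant. Let $X=(Z_s\oplus Z_{s+1})_{s=0}^m$, which is uniform on $\{0,1\}^{m+1}$ and independent of each single $Z_s$. Decoder $a_s$ requests $Z_s\oplus Z_{s+1}$ under Hamming distortion, and the remaining decoders have $\delta_l\equiv0$. These variables define a pmf $p\in\set{P}_v(\mbf{0})$.

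The edges of the path are listed after $S_j$, and $U_i\notin\set{B}_j$. Therefore $\set{B}_i$ and $\set{B}_j$ contain only constants, and Lemma~\ref{Lem:Phi} bounds the terms for $S_i$ and $S_j$ by $I(X;Z_0)=0$ and $I(X;Z_{m+1})=0$. Each edge of the path contributes at most one bit, and the other sets contribute nothing. Thus $(m,0,\ldots,0)\in\set{R}_{p,v}(\mbf{0})$, whereas $R(\mbf{0})\geq m+1$ by Lemma~\ref{Lem:Converse}. So~\eqref{Eqn:Claim} fails.

For (i) and (ii), note that $G_j$ is complete if $|S_j|\geq3$ and has no edges if $|S_j|=1$. A distance $2\leq m<\infty$ thus requires $|S_j|=2$, and so $|S_i|\geq2$. The sets $S_i$, $\{a_1\}$ and $S_j$ are then disjoint, which forces $t\geq5$ and proves (i). In lexicographic order, if $S_j=\{a,b\}$ with $a<b$, then the vertices below $a$ are isolated in $G_j$, and every other vertex outside $S_j$ is adjacent to $b$. This proves (ii). For (iii), end the pairs with the four in Example~\ref{Exa:1}; the distance from $\{1,2\}$ to $\{4,5\}$ is then $2$.
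\end{IEEEproof}

\begin{remark}
The applications in~\cite{TCG} are unaffected. Side-information scalable coding has $t=2$. For degraded side-information, only the variables of the nested sets $\{l,\ldots,t\}$ are non-constant. For each such set $S_j$, all earlier non-constant variables lie in $\set{B}_j$, so~\eqref{Eqn:Region} and~\eqref{Eqn:Region-Star} agree for every list.
\end{remark}

\section{Main Results for $R(\mbf{d})$}\label{Sec:4}

\begin{corollary}\label{Cor:RD}
For every list $v$ and every $p\in\set{P}_v(\mbf{d})$,
\begin{equation}\label{Eqn:RD}
R(\mbf{d})\leq\sum_{j=1}^N\max_{l\in S_j}I\big(U_j;X,\set{C}_j\big|Y_l,\set{D}_{j,l}\big).
\end{equation}
If $v$ is closed, then the right side equals $\sum_j\Phi_p(S_j,t)$. The bound of~\cite[Thm.~2]{TCG} is valid in general if and only if $t\leq4$.
\end{corollary}

\begin{IEEEproof}
Let $r$ be the right side of~\eqref{Eqn:RD}. Since each $\rho_{j,l}\geq0$, the tuple $(r,0,\ldots,0)$ satisfies~\eqref{Eqn:Region-Star}, and Theorem~\ref{Thm:Main} applies. The remaining statements follow from Lemma~\ref{Lem:Phi} and Theorem~\ref{Thm:Lists}, whose counterexamples have $\sum_j\Phi_p(S_j,t)\leq m<R(\mbf{0})$.
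\end{IEEEproof}

In Example~\ref{Exa:1}, the correction raises the term for $\{4,5\}$ to $I(Z_3;X,Z_0)=1$, and~\eqref{Eqn:RD} gives the true value $R(\mbf{0})=3$.

\begin{remark}
Corollary~\ref{Cor:RD} does not improve on Unal and Wagner's bound. Inequality~\eqref{Eqn:RD} can also be obtained by applying~\cite[Thm.~1]{UW} to the test channel $\prod_j p(u_j|x,c_j)$, where $c_j$ denotes the value of $\set{C}_j$.
\end{remark}

\section{Conclusion}

The inner bound of Timo, Chan and Grant holds precisely for the closed lists, which include all lists when $t\leq4$. Replacing ``distance at most one'' by ``finite distance'' in one conditioning set makes it valid for every list. Exact sampling and a threshold test reduce the proof to one integral and two error events.

\appendices

\section{Proof of Theorem~\ref{Thm:Main}}

Since $\set{R}(\mbf{d})$ is closed and convex, it suffices to fix $v$, $p\in\set{P}_v(\mbf{d})$ and $\mbf{r}\in\set{R}^*_{p,v}(\mbf{d})$, and to show that $\mbf{r}$ is $\mbf{d}$-admissible. Fix $\eta>0$, and put $\beta_{j,l}\triangleq\lceil n(\rho_{j,l}+2\eta)\rceil$ for $l\in S_j$. We write $\mbf{Y}=(\mbf{Y}_1,\ldots,\mbf{Y}_t)$, and we write $\mbf{C}_j$ and $\mbf{D}_{j,l}$ for the sequences that the encoder selects for the variables in $\set{C}_j$ and $\set{D}_{j,l}$. Conditional pmfs given events of probability zero are fixed arbitrarily.

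\subsection{Code Construction}

For each $j$ and each sequence $\mbf{u}\in\set{U}_j^n$, draw a \emph{weight} $E_j(\mbf{u})$, exponential with mean one, and a \emph{label} of $\max_{l\in S_j}\beta_{j,l}$ fair bits. All weights and labels are independent of one another and of $(\mbf{X},\mbf{Y})$.

\subsection{Encoding and Decoding}

For $j=1,\ldots,N$ in turn, the encoder selects
\begin{equation}\label{Eqn:Encoder}
\mbf{U}_j\triangleq\operatorname*{argmin}_{\mbf{u}}\ \frac{E_j(\mbf{u})}{p(\mbf{u}|\mbf{X},\mbf{C}_j)},
\end{equation}
where division by zero gives $\infty$ and ties are broken in a fixed order. Let $T_j$ be the minimum value. Each decoder $l\in S_j$ is sent the first $\beta_{j,l}$ bits of the label of $\mbf{U}_j$, as arranged in the last subsection.

Decoder $l$ treats the sets $S_j\ni l$ in list order. It forms the candidate set
\begin{equation}\label{Eqn:Candidates}
\set{L}_{j,l}\triangleq\Big\{\mbf{u}:E_j(\mbf{u})\leq2^{n(\rho_{j,l}+\eta)}\,p(\mbf{u}|\mbf{Y}_l,\mbf{D}_{j,l})\Big\},
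\end{equation}
using its earlier estimates in place of $\mbf{D}_{j,l}$. Its estimate of $\mbf{U}_j$ is the first candidate whose label begins with the received bits, or a fixed sequence if there is none. Finally, it applies the function in (P2) letter by letter.

\subsection{Analysis of the Encoder}

\begin{lemma}\label{Lem:Exact}
For every $j$, the tuple $(\mbf{X},\mbf{Y},\mbf{C}_j,\mbf{U}_j)$ is iid according to the corresponding marginal of $p$, and $T_j$ is exponential with mean one.
\end{lemma}

\begin{IEEEproof}
We use induction on $j$, and first show that $(\mbf{X},\mbf{Y},\mbf{C}_j)$ is iid according to $p$. This is clear if $\set{C}_j$ is empty. Otherwise let $U_k$ be its last member, and let $U_i$ be any other member. Both $S_i$ and $S_k$ are joined to $S_j$ by paths in $G_j$, which is a subgraph of $G_k$. Any two vertices of $S_j$ are adjacent in $G_k$, because the pair they form is $S_j$ or is listed after it. So $S_i$ is joined to $S_k$ in $G_k$. This shows that
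\begin{equation}\label{Eqn:Nesting}
\set{C}_j\subseteq\set{C}_k\cup\{U_k\},
\end{equation}
and the induction hypothesis for $k$ applies.\footnote{Inclusion~\eqref{Eqn:Nesting} is the running-intersection property familiar from graphical models~\cite{Lauritzen}. The sets $\set{B}_j$ need not have it.}

Now condition on $(\mbf{X},\mbf{Y},\mbf{C}_j)$, which is independent of the weights $E_j(\cdot)$, and write $P=p(\cdot|\mbf{X},\mbf{C}_j)$. The ratios in~\eqref{Eqn:Encoder} are independent exponential variables with rates $P(\mbf{u})$. Hence, for $\tau\geq0$,
\begin{equation*}
\Pr\big[\mbf{U}_j=\mbf{u},\ T_j>\tau\,\big|\,\mbf{X},\mbf{Y},\mbf{C}_j\big]=\int_\tau^\infty P(\mbf{u})\prod_{\mbf{u}'}e^{-sP(\mbf{u}')}\,ds=P(\mbf{u})\,e^{-\tau}.
\end{equation*}
By (P1), $P=p(\cdot|\mbf{X},\mbf{Y},\mbf{C}_j)$, which completes the induction.
\end{IEEEproof}

\subsection{Analysis of the Decoders}

From here on, $\set{L}_{j,l}$ denotes the set~\eqref{Eqn:Candidates} formed with the true $\mbf{D}_{j,l}$. If decoder $l$ makes its first error at stage $j$, then one of two events has occurred.

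\emph{1) The sequence $\mbf{U}_j$ is not in $\set{L}_{j,l}$.} By~\eqref{Eqn:Encoder},
\begin{equation*}
\frac1n\log\frac{E_j(\mbf{U}_j)}{p(\mbf{U}_j|\mbf{Y}_l,\mbf{D}_{j,l})}=\frac{\log T_j}{n}+\frac1n\log\frac{p(\mbf{U}_j|\mbf{X},\mbf{C}_j)}{p(\mbf{U}_j|\mbf{Y}_l,\mbf{D}_{j,l})}.
\end{equation*}
Since $\set{D}_{j,l}\subseteq\set{C}_j$, Lemma~\ref{Lem:Exact} and the weak law of large numbers show that the right side tends to $\rho_{j,l}$ in probability. The event requires it to exceed $\rho_{j,l}+\eta$, so its probability tends to zero.

\emph{2) The label of another member of $\set{L}_{j,l}$ begins with the same $\beta_{j,l}$ bits as that of $\mbf{U}_j$.} The weights $E_j(\cdot)$ are independent of $(\mbf{Y}_l,\mbf{D}_{j,l})$, and $\Pr[E_j(\mbf{u})\leq x]\leq x$. Summing over $\mbf{u}$ gives $\mathbb{E}|\set{L}_{j,l}|\leq2^{n(\rho_{j,l}+\eta)}$. The labels are independent of $(\mbf{U}_j,\set{L}_{j,l})$, so the event has probability at most
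\begin{equation*}
2^{-\beta_{j,l}}\,\mathbb{E}|\set{L}_{j,l}|\leq2^{-n\eta}.
\end{equation*}

Thus, with probability tending to one, every decoder recovers all of its sequences. When $S_j=\{l\}$, the set $\set{C}_j\cup\{U_j\}$ contains every auxiliary variable used in (P2) by decoder $l$. Lemma~\ref{Lem:Exact} and the weak law then show that
\begin{equation*}
\Pr\Big[\frac1n\sum_{i=1}^n\delta_l(X_i,\hat{X}_{l,i})>d_l+\eta\ \text{ for some } l\Big]\to0.
\end{equation*}
For large $n$, fix weights and labels for which this probability is at most $\eta$. The resulting deterministic code has expected distortion at most $d_l+\eta+\eta\max\delta_l$ at every decoder $l$.

\subsection{Rates}

Write the label bits in one string: first those needed by decoder $1$, then the further bits needed by decoder $2$, and so on. The position of each bit is known in advance. By~\eqref{Eqn:Region-Star}, the bits needed by decoders $1,\ldots,l$ form a prefix of length
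\begin{equation*}
\sum_{j:\,S_j\cap[l]\neq\emptyset}\ \max_{l'\in S_j\cap[l]}\beta_{j,l'}\ \leq\ n\sum_{i=1}^l r_i+N(2n\eta+1).
\end{equation*}
Pad the string with zeros and cut it into consecutive pieces $M_1,\ldots,M_t$, where $M_i$ has $\lceil nr_i+N(2n\eta+1)\rceil$ bits. Decoder $l$ then receives every bit it needs, and the rate of $M_i$ is at most $r_i+2N\eta+(N+1)/n$. Taking $\eta$ small and then $n$ large shows that $\mbf{r}$ is $\mbf{d}$-admissible. \hfill$\square$

\end{document}
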